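\documentclass[12pt, oneside]{amsart}

\usepackage{geometry}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sB}{\mathscr B}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Reducts of the complex field]{Reducts of the complex field: classification, counterexamples, and undecidability}
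\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C45; Secondary 03C60, 03D35}

\begin{abstract}
Castle and Tran proposed that every reduct of $(\CC;+,\times)$ arises from a short list of structures by pulling back along a unary function and adding geometrically trivial relations. Taking the trivial relations to be curves, we prove this for all locally modular reducts, and show that in general it holds exactly for the reducts generated by curves and ternary relations. It fails for an intersection of two quadrics in $\CC^4$. In fact, for every $n$ there are continuum many reducts with the same curves and the same $n$-ary relations. Finally, we show that no algorithm decides whether an algebraic set given by integer polynomials defines $+$ and $\times$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}
Suppose we are handed an algebraic set $Z\subseteq\CC^n$, and are told nothing about the complex numbers except which tuples lie in $Z$. How much of the field can we rebuild using first-order formulas? From the plane $x+y=z$ we get only a $\QQ$-vector space. From the paraboloid $x^2+y^2=z$ we get everything. From the two surfaces $x^2+y^2=z^2$ and $x^2y^2=z^2$ we get a copy of the field on $\CC/\{\pm1\}$, but no way of telling $x$ from $-x$. One might expect these examples to show all that can happen, apart from relations with only one degree of freedom. We prove that this is so whenever no field is recovered, and whenever $n\leq3$. For $n=4$ it is false. We also prove that no algorithm can tell whether the answer is `everything'.

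To be precise, let $M$ be an irreducible complex algebraic curve, the main case being $M=\CC$. A \textbf{reduct} of $M$ is a structure on $M$ all of whose definable sets are constructible. Definability always allows parameters, and reducts with the same definable sets are identified. The reduct \textbf{generated} by a family of relations is the smallest one defining them. Two problems about these structures go back to Martin \cite{Martin}:
\begin{enumerate}
\item Which reducts of $\CC$ define $+$ and $\times$?
\item What are all the reducts of $\CC$?
\end{enumerate}

Castle and Tran \cite{CT} solved both problems for reducts generated by polynomial maps, not all unary. They went on to propose that arbitrary reducts can be classified `up to a unary function and trivial noise' \cite[Section 1.1]{CT}. That is, every reduct should be determined by a unary function, the image of the reduct under that function (a structure from a short list), and some binary relations. We make this precise as follows.

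\begin{definition}\label{D:basic}
A \textbf{basic structure} is either the field $(\CC;+,\times)$ or a linear structure, where the latter is defined as follows. Let $(A,R)$ be one of:
\begin{enumerate}[{\rm (i)}]
\item the additive group, with $R$ a subfield of $\CC$;
\item the multiplicative group, with $R=\ZZ$;
\item an elliptic curve, with $R\subseteq\operatorname{End}(A)$ equal to $\ZZ$ or to the ring of integers of an imaginary quadratic field.
\end{enumerate}
Let $\Phi\leq R^\times$ be finite, and let $\pi:A\to N=A/\Phi$ be the quotient map. The associated \textbf{linear structure} $\sN$ has universe $N$, and a subset of $N^n$ is definable in it when its preimage is definable in the $R$-module $A$.
\end{definition}

If $\sN$ is a structure on $N$ and $f:M\to N$ is a map, then $f^*\sN$ denotes the structure on $M$ generated by the preimages of all $\sN$-definable sets. For the noise, binary relations are not quite enough (Remark \ref{R:binary}). We allow all \textbf{curves}, by which we mean constructible subsets of powers of $M$ of dimension at most one. Every constructible binary relation is a curve or the complement of one.

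\begin{definition}
A reduct of $M$ is \textbf{standard} if it is generated by a family of curves, or by a family of curves together with $f^*\sN$, where $\sN$ is basic and $f:M\to N$ is constructible and finite-to-one.
\end{definition}

The proposal, in this more generous form, is that all reducts are standard. Our first theorem confirms it, and solves Problem (2) up to noise, in two of the three cases of Zilber's trichotomy. It also identifies the standard reducts in the remaining case.

\begin{theorem}\label{T:A}
Let $\sM$ be a reduct of an irreducible complex curve $M$.
\begin{enumerate}[{\rm (i)}]
\item $\sM$ is trivial if and only if it is generated by curves.
\item $\sM$ is non-trivial and locally modular if and only if there are a linear structure $\sN$ and a finite-to-one constructible map $f:M\to N$ such that $\sM$ is generated by $f^*\sN$ and a family of curves, each mapped by $f$ into an $\sN$-definable curve.
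\item $\sM$ is standard if and only if it is generated by curves and ternary relations.
\end{enumerate}
In particular, every locally modular reduct is standard.
\end{theorem}

Part (i) is well known (see \cite{Laskowski}), and is included for completeness. Our second theorem shows that the proposal is false in general, and that allowing noise of larger arity does not repair it.

\begin{theorem}\label{T:B}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Let $Z\subseteq\CC^4$ be the surface
\[z_1z_2=z_3z_4,\qquad 2z_1^2+z_2^2=z_3^2+z_4^2.\]
Then $(\CC;Z)$ is not standard.
\item For every $n$ there are $2^{\aleph_0}$ distinct reducts of $\CC$ that all have the same definable curves and the same definable subsets of $\CC^n$.
\end{enumerate}
\end{theorem}

The third theorem says that Problem (1) has no effective solution. This is in contrast with \cite{CT}, where the answer is read off from the shape of the polynomials.

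\begin{theorem}\label{T:C}
There is no algorithm which, given finitely many polynomials over $\ZZ$ with common zero set $Z\subseteq\CC^n$, decides whether $(\CC;Z)$ defines $+$ and $\times$. This problem is many-one equivalent to the halting problem.
\end{theorem}

Earlier exact classifications assume that the reduct contains specified functions. Marker and Pillay \cite{MP} treated reducts containing $+$, Castle and Hasson \cite{CH} those containing $\times$, and Castle and Tran those generated by polynomials. Without such assumptions, reducts were known up to finite covers. In the locally modular case, Loveys \cite{Loveys} gave a list of structures of which every non-trivial reduct of $\CC$ is a finite cover, so we claim no novelty for the list in Definition \ref{D:basic}. In the non-locally modular case, Rabinovich \cite{Rabinovich} and Hasson and Sustretov \cite{HS} proved that there is a definable field; see also \cite{Castle}. The new content of Theorems \ref{T:A} and \ref{T:B} concerns the covers themselves. As for Problem (1), Castle and Hasson \cite{CH} showed that defining the whole field is equivalent to very ampleness, a condition adapted from \cite{HZ}. By Theorem \ref{T:C}, very ampleness is undecidable. We do not classify the non-standard reducts, nor the families of curves up to interdefinability.

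\subsection{Outline of proofs and organization of the paper}
All three theorems are proved by studying automorphisms of a large elementary extension. Section 2 collects the background, and Section 3 disposes of trivial reducts.

Suppose $f:M\to N$ is definable and finite-to-one, and let $H$ be the group of automorphisms acting trivially on $N$. Studying this kernel is the usual approach to finite covers; see \cite{AZ, EH}. Divide the generic points of $M$ into classes under interalgebraicity. In Section 4 we show that if $H$ acts on the different classes independently, then the reduct is generated by the pullback from $N$ and by curves. We also show that any dependence gives a functional equation
\[\psi_1(u_1)+\dots+\psi_m(u_m)=0.\]
Here the $u_i$ are pairwise independent points of curves, varying together in an algebraic family. The $\psi_i$ are non-constant, not necessarily algebraic, functions into a group of prime exponent $p$. The rest of the paper asks when such an equation can be solved.

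\noindent\textbf{Linear equations (Section 5):} In the locally modular case the $u_i$ are linear forms on a divisible group. Taking differences shows that each $\psi_i$ is a polynomial map, and divisibility makes it constant.

\noindent\textbf{Three terms (Section 6):} If $m=3$, then near a generic point the equation says that $\psi_3$ turns a formal binary operation into addition. Applying the operation $p$ times gives a non-zero infinitesimal on which $\psi_3$ must vanish. Again $\psi_3$ is constant.

\noindent\textbf{Four terms (Section 7):} Here solutions exist. On the surface $Z$ of Theorem \ref{T:B}, any valuation trivial on $\CC$ takes the same two values on $z_1,z_2$ as on $z_3,z_4$. So the map that negates the infinite elements, and fixes the finite ones, preserves $Z$.

Section 8 concerns similar equations in one variable, involving $t\mapsto t^a$ and sums over $a$-th roots. These can simulate Conway's programs \cite{Conway}. We add one more equation, in the spirit of Rabin's proof \cite{Rabin} that triviality of groups is undecidable, so that halting forces every solution to vanish. The three theorems are deduced in Section 9.

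\subsection{Notation and convention}
We fix an algebraically closed field $\Omega\supseteq\CC$ with $|\Omega|>|\CC|$, and put $\Gamma=\Aut(\Omega/\CC)$. We write $X(\Omega)$ for the $\Omega$-points of a constructible set $X$. Its complex points are called \textbf{constants}.

Each reduct $\sM$ is given the language naming all of its definable sets. In particular, all constants are named. Definable sets may live in imaginary sorts, and are always defined over the constants. The terms definable, independent, $\acl$ and $\dcl$ refer to $\sM$ unless we say otherwise.

A finite-to-one definable map $f:M\to N$ between strongly minimal sets misses only finitely many points. If a permutation of $M(\Omega)$ fixes the constants and permutes the fibers of $f$, we extend the induced map to $N(\Omega)$ by fixing the missing points.

\section{Preliminaries}

\subsection{Some model theory}
A reduct $\sM$ of $M$ is strongly minimal, and its Morley rank is the usual dimension. The structure $\sM(\Omega)$ is a saturated elementary extension. We write $G(\sM)$, or just $G$, for its automorphism group. This group fixes the constants and contains $\Gamma$. Types over $\emptyset$ are types over a model, so they are stationary.

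\begin{fact}\label{F:mt}
Let $\sM$ be a reduct of $M$, and let $N$ be a strongly minimal definable set.
\begin{enumerate}
\item A constructible set $Z\subseteq M^n$ is definable if and only if $G$ preserves $Z(\Omega)$.
\item Every automorphism of the induced structure on $N(\Omega)$ extends to an element of $G$. If $\bar b$ is a finite tuple, and an imaginary $e$ is fixed by all elements of $G$ that fix $N(\Omega)$ and $\bar b$ pointwise, then $e\in\dcl(N(\Omega),\bar b)$.
\item If $e\in\dcl(N(\Omega))$, then $e\in\dcl(N(\Omega)\cap\acl(e))$.
\end{enumerate}
\end{fact}

For (1), restriction from field types over $\CC$ to $\sM$-types is a continuous surjection of compact Hausdorff spaces. By homogeneity, an invariant $Z$ is a union of its fibers, and so has clopen image. Statement (2) is stable embeddedness \cite[Appendix]{ChHr}. Statement (3) is weak elimination of imaginaries in strongly minimal sets with infinitely many named points \cite[Section 8.2]{Marker}.

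\begin{definition}
A \textbf{class} is an equivalence class of non-constant points of $M(\Omega)$ under interalgebraicity.
\end{definition}

The group $G$ permutes the classes transitively, and any two distinct classes are independent. A tuple lies on a definable curve exactly when its non-constant coordinates lie in a single class. Hence \emph{a permutation that fixes the constants and preserves all definable curves permutes the classes, and is elementary on each of them.}

\subsection{The trichotomy}
Recall that $\sM$ is \textbf{trivial} if $\acl(X)=\bigcup_{x\in X}\acl(x)$ in $M(\Omega)$ for all non-empty $X$. It is \textbf{locally modular} if it has no definable two-dimensional family of curves in $M^2$ with pairwise finite intersections. Both properties are invariant under definable finite correspondences.

\begin{fact}[\cite{Hr, HP}]\label{F:group}
If $\sM$ is non-trivial and locally modular, then some definable strongly minimal abelian group $A$ is in definable finite correspondence with $M$. For any such $A$, each definable subset of $A^n$ is a Boolean combination of cosets of definable subgroups.
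\end{fact}

\begin{fact}[\cite{Rabinovich, HS, Castle}]\label{F:field}
If $\sM$ is not locally modular, then some definable field $F$, constructibly isomorphic to $\CC$, is in definable finite correspondence with $M$.
\end{fact}

\section{Trivial Reducts}

\begin{lemma}\label{L:trivial}
A reduct is trivial if and only if it is generated by curves.
\end{lemma}
\begin{proof}
Suppose $\sM$ is trivial, and let $g$ be a permutation fixing the constants and preserving all definable curves. Then $g$ permutes the classes and is elementary on each. By triviality the classes form an independent family, so stationarity gives $g\in G$. By Fact \ref{F:mt}(1), the definable curves generate $\sM$.

Conversely, suppose $\sM$ is generated by curves. Let $x$ lie in a class $c$ containing no coordinate of the finite tuple $\bar y$. Let $c'$ be any other such class, and choose $g\in G$ with $gc=c'$. The permutation equal to $g$ on $c$, to $g^{-1}$ on $c'$, and to the identity elsewhere preserves all definable curves. So it lies in $G$. As there are infinitely many choices for $c'$, we get $x\notin\acl(\bar y)$.
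\end{proof}

\section{The Kernel of a Finite Cover}

\begin{assumption}
In this section $\sM$ is a reduct of $M$, $N$ is a strongly minimal definable set with induced structure $\sN$, and $f:M\to N$ is definable and finite-to-one.
\end{assumption}

The \textbf{kernel} $H$ is the pointwise stabilizer of $N(\Omega)$ in $G$. It is normal in $G$. It preserves each fiber of $f$, so it is profinite and preserves each class. Let $H_c$ be the group it induces on the class $c$. The product $\widetilde H=\prod_cH_c$ acts on $M(\Omega)$, fixing the constants.

\begin{definition}
We say $H$ \textbf{splits} over distinct classes $c_1,\dots,c_n$ if the map $H\to H_{c_1}\times\dots\times H_{c_n}$ is surjective.
\end{definition}

If $H$ splits over any $n$ classes, then each element of $\widetilde H$ agrees with an element of $H$ on any given $n$-tuple. So $\widetilde H$ preserves all definable subsets of $M^n$. It always preserves the definable curves. We first explain why invariance under $\widetilde H$ is useful.

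\begin{lemma}\label{L:support}
Let $\bar x$ be a finite tuple from a class $c$. There is a finite tuple $\bar y$ from $f(c)$ such that every $g\in G$ fixing $\bar y$ agrees on $\bar x$ with an element of $H$.
\end{lemma}
\begin{proof}
Let $e$ be a code for the finite set $H\bar x$. Then $e\in\acl(\bar x)$, and $H$ fixes $e$. By Fact \ref{F:mt}(2) and (3), $e\in\dcl(\bar y)$ for a tuple $\bar y$ from $N(\Omega)\cap\acl(\bar x)$. After discarding constants, $\bar y$ is a tuple from $f(c)$. If $g$ fixes $\bar y$, it preserves $H\bar x$.
\end{proof}

\begin{proposition}\label{P:criterion}
Every definable set preserved by $\widetilde H$ is definable in the reduct $\sM'$ generated by $f^*\sN$ and the $\sM$-definable curves.
\end{proposition}
\begin{proof}
By Fact \ref{F:mt}(1), it is enough to show $G(\sM')\subseteq G\widetilde H$. Let $g'\in G(\sM')$. It induces an automorphism of $\sN(\Omega)$. By Fact \ref{F:mt}(2), after composing with an element of $G$ we may assume this automorphism is the identity.

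Let $\bar x$ be a finite tuple from a class $c$. Take $\bar y$ as in Lemma \ref{L:support}, and write $\bar y=f(\bar x')$ with $\bar x'$ from $c$. As $g'$ is $\sM$-elementary on $c$, some $g\in G$ agrees with it on $(\bar x,\bar x')$. Then $g$ fixes $\bar y$, so $g'\bar x=g\bar x\in H\bar x$. By compactness of $H$, the restriction of $g'$ to $c$ lies in $H_c$. Thus $g'\in\widetilde H$.
\end{proof}

Next we look at how splitting can fail.

\begin{lemma}\label{L:pairs}
$H$ splits over any two classes.
\end{lemma}
\begin{proof}
Let $\bar x$ and $\bar x'$ be finite tuples from distinct classes $c$ and $c'$. Let $H'$ be the stabilizer of $\bar x'$ in $H$, and let $e$ code $H'\bar x$. Then $e\in\acl(\bar x)$, so $e$ is independent from $\bar x'$. By Fact \ref{F:mt}(2), there is a definable function $\theta$ such that the formula
\[\exists\bar y\in N\ \bigl(e=\theta(\bar w,\bar y)\bigr)\]
is satisfied by $\bar w=\bar x'$. A non-forking extension of a type over a model is finitely satisfiable in that model. So the formula is satisfied by a constant tuple, and therefore $H$ fixes $e$. This means $H'\bar x=H\bar x$. By compactness, the pointwise stabilizer of $c'$ in $H$ maps onto $H_c$, which proves the lemma.
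\end{proof}

Given a prime $p$, a \textbf{character} is a continuous homomorphism $\chi:H\to\ZZ/p$. The characters form a group of exponent $p$. The group $G$ acts on it by $(g\chi)(h)=\chi(g^{-1}hg)$, and $H$ acts trivially. We say $\chi$ \textbf{lives on} $c$ if it factors through $H_c$. In that case $g\chi$ lives on $gc$.

\begin{lemma}\label{L:char}
Let $\chi$ be a non-zero character living on $c$.
\begin{enumerate}
\item $\chi$ lives on no other class.
\item There is a finite tuple $\bar s$ from $c$ whose stabilizer in $G$ fixes $\chi$.
\item There is a finite tuple $\bar y$ from $f(c)$ whose stabilizer in $G$ fixes $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Lemma \ref{L:pairs}. By continuity, $\chi$ factors through the action of $H$ on a finite $H$-invariant subset of $c$. Let $\bar s$ enumerate this set. If $g$ fixes $\bar s$, then $g^{-1}hg$ and $h$ agree on $\bar s$ for all $h\in H$, which gives (2). For (3), apply Lemma \ref{L:support} to $\bar s$, and recall that $H$ fixes $\chi$.
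\end{proof}

The commutator argument in the next proof is familiar from the study of subdirect products; see for instance \cite{BHMS}.

\begin{proposition}\label{P:obstruction}
Suppose $H$ fails to split over some $n$ classes. Then for some $3\leq m\leq n$ and some prime $p$, there are non-zero characters $\chi_1,\dots,\chi_m$, living on distinct classes, with $\chi_1+\dots+\chi_m=0$.
\end{proposition}
\begin{proof}
Choose $c_1,\dots,c_m$ over which $H$ does not split, with $m$ minimal. By Lemma \ref{L:pairs}, $m\geq3$. The image $K$ of $H$ in $P=\prod_iH_{c_i}$ is a proper closed subgroup projecting onto any $m-1$ factors.

Let $x,y\in H_{c_1}$. Choose $h\in K$ with first coordinate $x$ and trivial outside coordinates $1,2$. Choose $h'\in K$ with first coordinate $y$ and trivial outside coordinates $1,3$. Then $[h,h']=([x,y],1,\dots,1)$. By symmetry, $K$ contains the closed commutator subgroup of $P$.

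So $P/K$ is a non-trivial abelian profinite group, and maps continuously onto some $\ZZ/p$. The resulting character of $P$ is a sum of characters $\chi_i$ of the factors, and it vanishes on $K$. If one $\chi_i$ were zero then all would be, because $K$ projects onto the other $m-1$ factors.
\end{proof}

\section{Locally Modular Reducts}

We begin with some observations about a module $(A,R)$ from Definition \ref{D:basic}. Let $D$ be the fraction field of $R$. Non-zero elements of $R$ act surjectively with finite kernel, so $V=A(\Omega)/A(\CC)$ is a $D$-vector space. For a line $\ell\subseteq V$, let $A_\ell$ be its preimage in $A(\Omega)$.

The divisible module $A(\CC)$ is a direct summand of $A(\Omega)$, so every linear automorphism of $V$ lifts to a module automorphism fixing the constants. It follows that algebraic closure in the module is linear span in $V$. In particular, the classes of the linear structure $\sN$ are the sets $\pi(A_\ell\setminus A(\CC))$. By Fact \ref{F:mt}(2), every automorphism of $\sN(\Omega)$ comes from a module automorphism.

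Finally, by clearing denominators, any finite tuple $(a_i)$ from $A(\Omega)$ can be written as
\begin{equation}\label{E:coords}
a_i=\lambda_i\cdot\bar b+k_i,\qquad\lambda_i\in R^d,\quad k_i\in A(\CC),
\end{equation}
where the image of $\bar b\in A(\Omega)^d$ in $V$ is a basis for the span of the $a_i$.

\begin{lemma}\label{L:ternary}
Every linear structure is generated by curves and one ternary relation.
\end{lemma}
\begin{proof}
Let $B=\{(\pi a,\pi b,\pi(a+b)):a,b\in A\}$. Let $g$ be a permutation of $N(\Omega)$ that fixes the constants and preserves $B$ and all definable curves. By Fact \ref{F:mt}(1), it suffices to show that $g$ is an automorphism.

On each class, $g$ is elementary, so it is induced there by a module automorphism $\sigma_\ell$. Let $\sigma$ be the permutation of $A(\Omega)$ equal to $\sigma_\ell$ on each $A_\ell$. It lifts $g$ and is $R$-linear on each $A_\ell$. It remains to check additivity on non-constant $a,b$ lying on different lines. For all constants $k,k'$, preservation of $B$ gives $\phi,\phi'\in\Phi$ with
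\[\sigma(a+b)+k+k'=\phi(\sigma a+k)+\phi'(\sigma b+k').\]
As $\sigma a$ and $\sigma b$ are linearly independent in $V$, the elements $\phi,\phi'$ do not depend on $k,k'$. Comparing with the case $k=k'=0$ gives $k+k'=\phi k+\phi'k'$ for all $k,k'$. So $\phi=\phi'=1$, and $\sigma(a+b)=\sigma a+\sigma b$.
\end{proof}

We now verify that the structures in Theorem \ref{T:A}(ii) are of the stated kind.

\begin{proposition}\label{P:examples}
Let $\sN$ be linear, and let $f:M\to N$ be constructible and finite-to-one. Let $\sM$ be generated by $f^*\sN$ and a family of curves, each mapped by $f$ into an $\sN$-definable curve. Then $\sM$ is non-trivial and locally modular.
\end{proposition}
\begin{proof}
Let $\sigma$ be a module automorphism of $A(\Omega)$ fixing the constants, and let $\ell$ be a line. By \eqref{E:coords}, each finite subset of $A_\ell$ lies in $Rb+A(\CC)$ for some non-constant $b\in A_\ell$. Both $b$ and $\sigma b$ are generic points of the irreducible curve $A$. So some element of $\Gamma$ sends $b$ to $\sigma b$, and it agrees with $\sigma$ on $Rb+A(\CC)$. By saturation, a single $\gamma_\ell\in\Gamma$ agrees with $\sigma$ on $A_\ell$.

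Define a permutation of $M(\Omega)$ by applying $\gamma_\ell$ on $f^{-1}(\pi(A_\ell))$, for each $\ell$. It lifts the map induced by $\sigma$ on $N(\Omega)$, so it preserves $f^*\sN$. Each point of one of the given curves has all its coordinates in a single $f^{-1}(\pi(A_\ell))$, so these curves are preserved too. Thus every automorphism of $\sN(\Omega)$ lifts to $G(\sM)$. By Fact \ref{F:mt}(1), $\sM$ induces no more structure on $f(M)$ than $\sN$ does. Since $\sN$ is non-trivial and locally modular, so is $\sM$.
\end{proof}

For the rest of the section, $\sM$ is a non-trivial locally modular reduct of $M$. The next lemma is in the spirit of \cite{Loveys}; we give a proof of the form we need.

\begin{lemma}\label{L:quotient}
There is a definable group $A$ whose induced structure is a module from Definition \ref{D:basic}. Moreover, there are a finite $\Phi\leq R^\times$ and a definable finite-to-one map $f:M\to A/\Phi$.
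\end{lemma}
\begin{proof}
Take $A$ from Fact \ref{F:group}. By \cite{vdD}, we may regard it as a one-dimensional algebraic group. If it has $n$ components then $nA$ is its identity component, so $A$ is connected by strong minimality. Let $R$ be its ring of definable endomorphisms. These are algebraic, so $(A,R)$ is listed in Definition \ref{D:basic} unless $R$ is a non-maximal order in an imaginary quadratic field.

In that case, write the maximal order as $\ZZ[\tau]$, where $\tau^2=\alpha\tau+\beta$ with $\alpha,\beta\in\ZZ$. Choose $n\geq1$ with $n\tau\in R$, and replace $A$ by its image under $a\mapsto(na,(n\tau)a)$. On this image $\tau$ acts definably, by $(u,w)\mapsto(w,\alpha w+\beta u)$. So we may assume $(A,R)$ is listed.

\begin{claim}
The structure induced on $A$ is the $R$-module structure.
\end{claim}
\begin{proof}
Let $\bar b\in A(\Omega)^d$ be generic and let $a\in A(\Omega)\cap\acl(\bar b)$. By Fact \ref{F:group}, $(\bar b,a)$ lies in a definable coset of a $d$-dimensional definable subgroup $S\leq A^{d+1}$. Then $S$ projects onto $A^d$ with finite kernel, say of order $n$. Multiplying the last coordinate by $n$ turns $S$ into the graph of a definable homomorphism. So $na\in\sum_jRb_j+A(\CC)$.

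Thus tuples that are linearly independent in $V$ are generic in the sense of $\sM$. By \eqref{E:coords}, every module automorphism fixing the constants is $\sM$-elementary. Now apply Fact \ref{F:mt}(1) to the module.
\end{proof}

Let $x\in M(\Omega)$ be non-constant, with stabilizer $G_x$, and choose a non-constant $a\in A(\Omega)\cap\acl(x)$. Each $g\in G_x$ acts on the line of $a$ in $V$ by a scalar $\kappa(g)\in D^\times$. The orbit $O=G_xa$ is finite, so $\Phi=\kappa(G_x)$ is a finite group. It lies in $R^\times$, because $R$ is integrally closed.

For $b=ga\in O$, the scalar $\kappa_b=\kappa(g)$ depends only on $b$. Put $a'=\sum_{b\in O}\kappa_b^{-1}b$. Since $\kappa_{gb}=\kappa(g)\kappa_b$, we have $ga'=\kappa(g)a'$ for all $g\in G_x$. Also $a'$ is non-constant, as it equals $|O|a$ in $V$. So $\pi(a')$ is a non-constant element of $\dcl(x)$. Any definable $f$ with $f(x)=\pi(a')$ is finite-to-one, by strong minimality.
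\end{proof}

\begin{proposition}\label{P:linear}
For $f$ as in Lemma \ref{L:quotient}, the kernel splits over any finite set of classes.
\end{proposition}
\begin{proof}
Suppose not, and take $\chi_1,\dots,\chi_m$ from Proposition \ref{P:obstruction}. By Lemma \ref{L:char}(3) and \eqref{E:coords}, there are non-constant $a_i\in A(\Omega)$, on distinct lines, such that the stabilizer of $a_i$ fixes $\chi_i$ and $a_i$ is interalgebraic with the class of $\chi_i$. So the rule $\psi_i(ga_i)=g\chi_i$ defines a function $\psi_i$ on the non-constant points of $A(\Omega)$.

Translating the $a_i$ by constants, we can write $a_i=\lambda_i\cdot\bar b$ as in \eqref{E:coords}, with the $\lambda_i\in R^d$ pairwise non-proportional. Applying $G$, we get
\begin{equation}\label{E:linear}
\sum_{i=1}^m\psi_i(\lambda_i\cdot\bar b)=0\qquad\text{for every generic }\bar b\in A(\Omega)^d.
\end{equation}
Write $\Delta_s\psi(a)=\psi(a+s)-\psi(a)$.

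\begin{claim}
$\Delta_{s_2}\cdots\Delta_{s_m}\psi_1(a)=0$ whenever $a,s_2,\dots,s_m$ are independent generics.
\end{claim}
\begin{proof}
For $j\geq2$, choose $w_j\in R^d$ with $\lambda_j\cdot w_j=0$ and $\lambda_1\cdot w_j\neq0$. Let $t_2,\dots,t_m$ be independent generics of $A$ over $\bar b$. For each $J\subseteq\{2,\dots,m\}$, apply \eqref{E:linear} to the generic tuple $\bar b+\sum_{j\in J}w_jt_j$, and sum with signs $(-1)^{|J|}$. For $i\geq2$, the $i$-th term does not depend on whether $i\in J$, so it cancels. What is left is the desired equation for $a=\lambda_1\cdot\bar b$ and $s_j=(\lambda_1\cdot w_j)t_j$. These are independent generics, and all such tuples are conjugate.
\end{proof}

Let $e\geq1$ be least such that $e$ differences annihilate $\psi_1$ at independent generic arguments. Suppose $e\geq2$. Fix independent generics $s,s_1,\dots,s_{e-2}$, and put $\theta=\Delta_{s_1}\cdots\Delta_{s_{e-2}}\psi_1$. By the choice of $e$, the function $\Delta_s\theta$ takes the same value at any two independent generics over these elements. Comparing with a third point, it takes the same value at all generics over them. So for such a generic $a$,
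\[\Delta_{ps}\theta(a)=\sum_{j=0}^{p-1}\Delta_s\theta(a+js)=p\,\Delta_s\theta(a)=0.\]
But $a,ps,s_1,\dots,s_{e-2}$ are independent generics, contradicting the minimality of $e$.

Hence $e=1$, and $\psi_1$ takes the same value at two independent points. So $\chi_1$ lives on two classes, contradicting Lemma \ref{L:char}(1).
\end{proof}

\section{Ternary Relations in the Field Case}

Now suppose $\sM$ is not locally modular, and take $F$ from Fact \ref{F:field}. The correspondence assigns a finite subset of $F$ to almost every point of $M$. One of the elementary symmetric functions of this subset is generically non-constant, and so gives a definable finite-to-one map $f:M\to F$. The structure induced on $F$ is that of the field $\CC$. For any such $f$, algebraic dependence in $\sM$ agrees with algebraic dependence over $\CC$ in the sense of fields.

\begin{proposition}\label{P:three}
Let $f$ be a definable finite-to-one map from $M$ to a definable field constructibly isomorphic to $\CC$. Then the kernel splits over any three classes.
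\end{proposition}
\begin{proof}
Suppose not. By Proposition \ref{P:obstruction}, there are non-zero characters, living on three distinct classes, with $\chi_1+\chi_2+\chi_3=0$. Choose $\bar s_i$ for $\chi_i$ as in Lemma \ref{L:char}(2). Let $C_i$ be the locus of $\bar s_i$ over $\CC$, an irreducible curve. Let $X\subseteq C_1\times C_2\times C_3$ be the locus of $s=(\bar s_1,\bar s_2,\bar s_3)$.

The rule $\psi_i(\gamma\bar s_i)=\gamma\chi_i$, for $\gamma\in\Gamma$, defines a function on the non-constant points of $C_i(\Omega)$. We have
\begin{equation}\label{E:three}
\psi_1(u_1)+\psi_2(u_2)+\psi_3(u_3)=0\qquad\text{for every generic }(u_1,u_2,u_3)\in X(\Omega).
\end{equation}
By Lemma \ref{L:char}(1), it suffices to find $u\in C_3(\Omega)$, not algebraic over $\CC(\bar s_3)$, with $\psi_3(u)=\chi_3$. If $\dim X=3$, this is immediate from \eqref{E:three}. So assume $\dim X=2$. The three projections $X\to C_i\times C_j$ are dominant, and hence \'etale at the generic point $s$.

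Let $k\subseteq\Omega$ be the algebraic closure of $\CC(s)$. Embed $k((\epsilon))$ in $\Omega$ over $k$, and put $\mathfrak m=\epsilon k[[\epsilon]]$. A formal parameter at $\bar s_i$ identifies $\mathfrak m$ with the set of points of $C_i(k[[\epsilon]])$ reducing to $\bar s_i$. In these coordinates, the points of $X$ reducing to $s$ are the triples $(x,y,x*y)$, where $*$ is a power series over $k$ with no constant term and with both linear coefficients non-zero. Changing the parameters on $C_1$ and $C_2$, we may assume $x*0=x$ and $0*y=y$.

All these triples specialize to $s$, so they are generic in $X$ over $\CC$. Put $\phi_i(x)=\psi_i(x)-\psi_i(0)$ for $x\in\mathfrak m$. Then \eqref{E:three} gives
\[\phi_1(x)+\phi_2(y)+\phi_3(x*y)=0.\]
Setting $x$ or $y$ to zero, we find $\phi_1=\phi_2=-\phi_3$. Thus $\phi_3(x*y)=\phi_3(x)+\phi_3(y)$.

Define $x_1=\epsilon$ and $x_{j+1}=x_j*\epsilon$. Then $\phi_3(x_p)=p\,\phi_3(\epsilon)=0$. On the other hand $x_p\equiv p\epsilon\pmod{\epsilon^2}$, so $x_p\neq0$. The point $u\in C_3(\Omega)$ corresponding to $x_p$ is therefore not defined over $k$, and it satisfies $\psi_3(u)=\chi_3$.
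\end{proof}

\section{Non-standard Reducts}

From now on $M=\CC$. We work with expansions of
\[\sM_0=(\CC;\ x^2+y^2=z^2,\ x^2y^2=z^2),\]
an example due to Hrushovski (see \cite{Martin, CH}). Let $W$ be the space of all functions $L:\Omega\to\ZZ/2$ vanishing on $\CC$. Each $L\in W$ gives an automorphism of $\sM_0(\Omega)$, namely the involution
\[h_L(z)=(-1)^{L(z^2)}z.\]

\begin{definition}
Let $U\subseteq\CC^n$ be constructible. We say $L\in W$ \textbf{satisfies} $U$ if $\sum_iL(u_i)=0$ for all $(u_1,\dots,u_n)\in U(\Omega)$ with non-zero coordinates. We also put
\[\widehat U=\{(z_1,\dots,z_n,w):(z_1^2,\dots,z_n^2)\in U,\ z_1\cdots z_n=w^2\}.\]
\end{definition}

\begin{lemma}\label{L:dictionary}\leavevmode
\begin{enumerate}
\item $h_L$ preserves $\widehat U$ if and only if $L$ satisfies $U$.
\item $(\sM_0,\widehat U_1,\dots,\widehat U_m)$ defines $+$ and $\times$ if and only if no non-zero $L\in W$ satisfies all the $U_j$.
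\end{enumerate}
\end{lemma}
\begin{proof}
The map $h_L$ does not change $z_i^2$ or $w^2$, and multiplies $z_1\cdots z_n$ by $(-1)^{\sum L(z_i^2)}$. This gives (1).

For (2), note that $h_L(z)^2=z^2$ and every element is a square. So $h_L$ is a field automorphism only when $L=0$, which gives one direction. Conversely, let $g\in G$. The rule $\gamma(z^2)=g(z)^2$ defines an element $\gamma\in\Gamma$. Then $\gamma^{-1}g$ sends each $z$ to $\pm z$, so it equals $h_L$ for some $L$ satisfying all the $U_j$. If this forces $L=0$, then $G=\Gamma$, and Fact \ref{F:mt}(1) applies.
\end{proof}

\begin{remark}\label{R:binary}
This shows why the noise should consist of curves. Let $U=\{(t,t+1,t+2):t\in\CC\}$, and let $L$ be the indicator function of $t_0+\ZZ$ for some $t_0\notin\CC$. Then $L$ does not satisfy $U$. But on any two points, $L$ agrees with a function that does, namely the indicator of the union of two cosets of $3\ZZ$ in $t_0+\ZZ$. So $h_L$ preserves every binary relation definable in $(\sM_0,\widehat U)$, and these relations together with $\sM_0$ do not define the curve $\widehat U$.
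\end{remark}

In the rest of this section, valuations are trivial on $\CC$.

\begin{proposition}\label{P:quadrics}
Let $Z$ be the surface in Theorem \ref{T:B}. Then $Z$ is not definable from the curves and ternary relations of $(\sM_0,Z)$.
\end{proposition}
\begin{proof}
Let $v$ be a valuation on $\Omega$. Define $h(z)=-z$ if $v(z)<0$, and $h(z)=z$ otherwise.

\begin{claim}
$h$ preserves $Z$.
\end{claim}
\begin{proof}
Let $(z_1,\dots,z_4)\in Z(\Omega)$. The equation $2z_1^2+z_2^2=z_3^2+z_4^2$ is clearly preserved. So is $z_1z_2=z_3z_4$ if some coordinate is zero. Assume none is.

By the equation on the squares, the minimum of the $v(z_i)$ is attained at least twice. If it were attained only by $z_1$ and $z_2$, we would have $v(z_1z_2)<v(z_3z_4)$. The same holds with the sides exchanged. So $\min(v(z_1),v(z_2))=\min(v(z_3),v(z_4))$. The sums agree as well, so the two pairs of values coincide. Hence $h$ multiplies $z_1z_2$ and $z_3z_4$ by the same sign.
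\end{proof}

Thus $h$ lies in the kernel $H$ of $(\sM_0,Z)$ for the map $f(z)=z^2$. Now let $x,y$ be algebraically independent over $\CC$, and choose $z_i$ with
\[z_1^2=xy,\qquad z_2^2=x^2-y^2,\qquad z_3^2=x^2+xy,\qquad z_4^2=xy-y^2.\]
With a suitable choice of signs, this is a point of $Z(\Omega)$. Two non-proportional forms of the same positive degree in $x,y$ are algebraically independent, so the $z_i$ lie in distinct classes.

Choose $v$ with $v(z_1)<0$. The element of $\widetilde H$ that equals $h$ on the class of $z_1$, and the identity elsewhere, sends our point to $(-z_1,z_2,z_3,z_4)\notin Z(\Omega)$. But $\widetilde H$ preserves all definable curves, and by Proposition \ref{P:three} it preserves all definable ternary relations.
\end{proof}

To reach higher arities we use several valuations at once. Fix $n\geq3$. For $I\in\{0,1\}^n$, put
\[u_I(x,y)=\prod_{j=1}^n\bigl(x+(2j+I_j)y\bigr).\]
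Let $\Sigma$ be the set of $L\in W$ for which there are valuations $v_1,\dots,v_{n-1}$ on $\Omega$ such that $L(z)$ depends only on $(v_1(z),\dots,v_{n-1}(z))$.

\begin{lemma}\label{L:cube}
If $L\in\Sigma$ and $x,y\in\Omega$, then $\sum_IL(u_I(x,y))=0$.
\end{lemma}
\begin{proof}
Let $v$ be a valuation. Each of the $2n$ linear forms above has value at least $\min(v(x),v(y))$. Any two of them span $x$ and $y$ over $\CC$, so at most one has larger value. Therefore $v(u_I(x,y))$ depends on at most one coordinate of $I$. It follows that $L(u_I(x,y))$ depends on at most $n-1$ coordinates, and the terms cancel in pairs.
\end{proof}

\begin{proposition}\label{P:continuum}
There are $2^{\aleph_0}$ distinct reducts of $\CC$ with the same definable curves and the same definable subsets of $\CC^n$.
\end{proposition}
\begin{proof}
The constructible sets preserved by all $h_L$ with $L\in\Sigma$ are the definable sets of a reduct $\sM_\Sigma$. Let $\sB$ be generated by the curves and $n$-ary relations of $\sM_\Sigma$. For each prime $q$, let
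\[U_q=\bigl\{\bigl(u_I(x,y),\,u_I(x,y)^q\bigr)_{I\in\{0,1\}^n}:x,y\in\CC\bigr\}.\]
If $L\in\Sigma$ then $z\mapsto L(z^q)$ is also in $\Sigma$. So by Lemmas \ref{L:cube} and \ref{L:dictionary}(1), $\widehat U_q$ is definable in $\sM_\Sigma$. For a set $J$ of primes, let $\sM_J$ be generated by $\sB$ and the $\widehat U_q$ with $q\in J$. All the $\sM_J$ lie between $\sB$ and $\sM_\Sigma$, so they have the same curves and $n$-ary relations. To see that they are distinct, we find for each $q$ an automorphism of $\sB(\Omega)$ that preserves $\widehat U_{q'}$ exactly when $q'\neq q$.

Let $x,y$ be algebraically independent over $\CC$, and put $t=u_{(0,\dots,0)}(x,y)$. Let $k\subseteq\Omega$ be the algebraic closure of $\CC(t)$. As above, $u_I(x,y)\notin k$ for all other $I$. Let $v_0$ be a valuation on $k$ with $v_0(t)=1$, so that its value group is $\QQ$. Let $P_q$ be the set of non-zero rationals with numerator and denominator prime to $q$. Define $L_q\in W$ by
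\[L_q(z)=1\iff z\in k\text{ and }v_0(z)\in P_q.\]
For $q'\neq q$ we have $L_q(z^{q'})=L_q(z)$ for all $z$, so $L_q$ satisfies $U_{q'}$. It does not satisfy $U_q$, since at $(x,y)$ the sum in question is $L_q(t)+L_q(t^q)=1$. The next claim therefore finishes the proof.

\begin{claim}
$h_{L_q}$ preserves every curve and every $n$-ary relation of $\sM_\Sigma$.
\end{claim}
\begin{proof}
Let $\bar z$ be an $\Omega$-point of such a set. It suffices to find $L\in\Sigma$ with $h_L\bar z=h_{L_q}\bar z$. If no coordinate of $\bar z$ lies in $k\setminus\CC$, take $L=0$. Otherwise at most $n-1$ coordinates lie outside $k$, and in the case of a curve none do. Choose $w_1,\dots,w_{n-1}\in\Omega\setminus k$ including these coordinates.

Each $w_j$ is transcendental over $k$, so $v_0$ extends to a valuation $v_j$ on $\Omega$ with $v_j(w_j)=0$. Let $L(z)=1$ exactly when $v_j(z)\in P_q$ for all $j$. Then $L\in\Sigma$. It agrees with $L_q$ on $k$, and both functions vanish at each $w_j^2$.
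\end{proof}
\end{proof}

\section{Undecidability}

By Lemma \ref{L:dictionary}(2), it is enough to show that one cannot decide whether a system of equations on $L\in W$ has a non-zero solution.

A \textbf{program} is a list of positive fractions $a_1/b_1,\dots,a_r/b_r$ in lowest terms. For a positive integer $n$, put $n^+=na_i/b_i$, where $i$ is least with $b_i\mid n$. If there is no such $i$, then $n^+$ is undefined. The program \textbf{halts} on $n$ if the sequence $n,n^+,n^{++},\dots$ is finite.

\begin{fact}[Conway \cite{Conway}]\label{F:Conway}
The halting problem is many-one reducible to the problem of deciding whether a given program halts on a given integer.
\end{fact}

Fix a program and an input $n_0$. Renaming primes, we may assume that $n_0$ and all the $a_i,b_i$ are odd. Let $\mathcal Q$ be a non-empty finite set of odd primes containing their prime factors, and let $\mathcal I$ be the multiplicative monoid generated by $\mathcal Q$. For $a\in\mathcal I$, define operators on $W$ by
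\[(S_aL)(t)=L(t^a),\qquad(T_aL)(t)=\sum_{s^a=t}L(s).\]
Since $a$ is odd, $T_aS_a=1$. If $a$ and $b$ are coprime then $T_aS_b=S_bT_a$, because $s\mapsto s^b$ is a bijection from the $a$-th roots of $t$ to those of $t^b$. Hence, for all $a,b\in\mathcal I$ with greatest common divisor $d$,
\begin{equation}\label{E:ST}
S_aS_b=S_{ab},\qquad T_aT_b=T_{ab},\qquad T_aS_b=S_{b/d}T_{a/d}.
\end{equation}
These relations are familiar from the Bost--Connes algebra \cite{BC}. The idea of writing an iteration as a linear functional equation appears, for the Collatz map, in \cite{BM}.

Put $e_b=S_bT_b$, so that $(e_bL)(t)=\sum_{\zeta^b=1}L(\zeta t)$. The $e_b$ are commuting idempotents. Let $P=\prod_{q\in\mathcal Q}(1-e_q)$. Then $(PL)(t)=\sum_\zeta L(\zeta t)$, where $\zeta$ runs over the primitive roots of unity of order $\prod_{q\in\mathcal Q}q$. By \eqref{E:ST}, $PS_b=T_bP=0$ for $b>1$. Finally, define
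\[\Pi_n=PT_n,\qquad\Theta=\sum_{i=1}^r\Bigl(\prod_{j<i}(1-e_{b_j})\Bigr)S_{b_i}T_{a_i}.\]
One should think of $\Pi_nL$ as the $n$-th coefficient of $L$, and of $\Theta$ as one step of the program.

\begin{lemma}\label{L:machine}
There is $L\in W$ with $L=\Theta L$ and $\Pi_{n_0}L\neq0$ if and only if the program does not halt on $n_0$.
\end{lemma}
\begin{proof}
We have $\Pi_nT_a=\Pi_{na}$. Also $\Pi_nS_b=\Pi_{n/b}$ if $b\mid n$, and $\Pi_nS_b=0$ otherwise. So $\Pi_ne_b$ is $\Pi_n$ or $0$ according as $b$ divides $n$ or not. It follows that $\Pi_n\Theta=\Pi_{n^+}$ if $n^+$ is defined, and $\Pi_n\Theta=0$ otherwise. Thus if the program halts on $n_0$, then $L=\Theta L$ implies $\Pi_{n_0}L=0$.

Suppose it does not halt. Let $\Lambda=P\delta$, where $\delta$ is the indicator function of a non-constant point. Then $\Lambda$ is non-zero with finite support, $P\Lambda=\Lambda$, and $T_a\Lambda=0$ for $a>1$. By \eqref{E:ST}, $T_aS_n\Lambda=S_{n/a}\Lambda$ if $a\mid n$, and is zero otherwise. So $e_bS_n\Lambda$ is $S_n\Lambda$ or $0$ according as $b$ divides $n$ or not. Therefore
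\[\Theta S_n\Lambda=\sum_{m^+=n}S_m\Lambda.\]

Let $\mathcal J$ be the set of $n\in\mathcal I$ on which the program does not halt, and put $L=\sum_{n\in\mathcal J}S_n\Lambda$. The powers of a non-constant point are distinct, so this sum is finite at each point. Our operators can be applied to it term by term, as each of their values involves only finitely many points. Now $m\in\mathcal J$ exactly when $m^+$ is defined and lies in $\mathcal J$, so $\Theta L=L$. Moreover $\Pi_{n_0}S_n\Lambda$ equals $\Lambda$ for $n=n_0$ and zero otherwise. Hence $\Pi_{n_0}L=\Lambda\neq0$.
\end{proof}

We next add an equation that makes all of $L$ vanish when $\Pi_{n_0}L$ does. Let $Y=\Omega\setminus\CC$ and $\mu(t)=(4t+2)/(2t-1)$. Consider the system
\begin{align}
L(t)&=(\Theta L)(t)&&(t\in Y),\label{E:one}\\
L(t)&=(\Pi_{n_0}L)(\mu(t))&&(t\in Y).\label{E:two}
\end{align}
The point is to check that \eqref{E:two} does no harm when the program runs forever.

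For $s,t\in Y$, write $s\approx t$ if $s^a=t^b$ for some odd positive integers $a,b$. We call the equivalence classes \textbf{packets}. Let $\mathcal G$ be the graph whose vertices are the packets, with one edge for each $t\in Y$, joining the packet of $t$ to that of $\mu(t)$.

\begin{lemma}\label{L:forest}
$\mathcal G$ is a forest. In particular, it has no loops or multiple edges.
\end{lemma}
\begin{proof}
We use a ping-pong argument. A cycle gives points $t_1,\dots,t_m\in Y$ and signs $\epsilon_i$ such that, with $s_i=\mu^{\epsilon_i}(t_i)$, we have $s_i\approx t_{i+1}$ for $i<m$ and $s_m\approx t_1$. As no edge is retraced, $t_{i+1}=s_i$ implies $\epsilon_{i+1}=\epsilon_i$.

Since $t_1$ is transcendental over $\QQ$, the $2$-adic valuation extends to a valuation $v$ on $\Omega$ with $v(2)=1$ and $v(t_1)=0$. Put
\[B_+=\{t\in Y:v(t/2-1)>0\},\qquad B_-=\{t\in Y:v(2t-1)>0\}.\]
Then $v=1$ on $B_+$ and $v=-1$ on $B_-$. The identity $(\mu(t)/2-1)(2t-1)=2$ shows that $\mu^{\epsilon}$ maps the complement of $B_{-\epsilon}$ into $B_\epsilon$, for both signs $\epsilon$.

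Each packet contains at most one point of $B_+\cup B_-$. Indeed, suppose $s^a=t^b$ for two such points. Comparing valuations gives $v(s)=v(t)$ and $a=b$. Then $s/t$ is a root of unity of odd order with $v(s/t-1)>0$. As the residue characteristic is $2$, we get $s=t$.

We now show by induction that $s_i\in B_{\epsilon_i}$. For $i=1$ this holds because $t_1\notin B_+\cup B_-$. Assume it for $i$. If $t_{i+1}\neq s_i$, then $t_{i+1}\notin B_+\cup B_-$. If $t_{i+1}=s_i$, then $t_{i+1}\in B_{\epsilon_{i+1}}$. In either case $t_{i+1}\notin B_{-\epsilon_{i+1}}$, so $s_{i+1}\in B_{\epsilon_{i+1}}$.

In particular $v(s_m)\neq0$. This contradicts $s_m\approx t_1$.
\end{proof}

\begin{proposition}\label{P:system}
The system \eqref{E:one}, \eqref{E:two} has a non-zero solution in $W$ if and only if the program does not halt on $n_0$.
\end{proposition}
\begin{proof}
If the program halts, then \eqref{E:one} gives $\Pi_{n_0}L=0$ by Lemma \ref{L:machine}, and \eqref{E:two} gives $L=0$.

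Suppose it does not halt. The values of $\Theta L$ and $\Pi_{n_0}L$ at $t$ depend only on the restriction of $L$ to the packet of $t$. So \eqref{E:one} can be solved on each packet separately. Now $\Gamma$ is transitive on $Y$ and commutes with our operators. By Lemma \ref{L:machine}, for each $t\in Y$ there is thus a solution of \eqref{E:one} on the packet of $t$ with any prescribed value of $L(t)$. Likewise, there is one with any prescribed value of $(\Pi_{n_0}L)(t)$.

Choose a root in one tree of $\mathcal G$, and a non-zero solution of \eqref{E:one} on that packet. Proceed outward from the root. Each new packet is joined to the earlier ones by exactly one edge. The instance of \eqref{E:two} for that edge prescribes a single value of $L$ or of $\Pi_{n_0}L$ on the new packet, and we choose a solution of \eqref{E:one} there having this value. On all other trees, put $L=0$. The resulting function satisfies both equations.
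\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{T:A}]
Part (i) is Lemma \ref{L:trivial}.

One direction of (ii) is Proposition \ref{P:examples}. For the other, take $f$ from Lemma \ref{L:quotient}. The structure $\sN$ induced on $A/\Phi$ is linear. By Proposition \ref{P:linear}, $\widetilde H$ preserves every definable set. So by Proposition \ref{P:criterion}, $\sM$ is generated by $f^*\sN$ and its definable curves. The image of a definable curve under $f$ is an $\sN$-definable curve.

For (iii), every basic structure $\sN$ is generated by curves and ternary relations: this is clear for the field, and is Lemma \ref{L:ternary} otherwise. Suppose a permutation of $M(\Omega)$ fixes the constants and preserves the preimages of all $\sN$-definable curves and ternary relations. Then it induces an automorphism of $\sN(\Omega)$, so it preserves $f^*\sN$. By Fact \ref{F:mt}(1), these preimages generate $f^*\sN$. Hence every standard reduct is generated by curves and ternary relations.

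Conversely, suppose $\sM$ is so generated. If it is locally modular, it is standard by (i) and (ii). If not, take $f:M\to F$ as in Section 6. By Proposition \ref{P:three}, $\widetilde H$ preserves the generators of $\sM$. By Proposition \ref{P:criterion}, $\sM$ is generated by the pullback of the field and by curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
If $(\CC;Z)$ were standard, then by Theorem \ref{T:A}(iii) it would be generated by curves and ternary relations. These would be definable in $(\sM_0,Z)$, contradicting Proposition \ref{P:quadrics}. Part (ii) is Proposition \ref{P:continuum}, since we may assume $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Fix a program and an input, and use the notation of Section 8. By \eqref{E:ST}, we can effectively write $\Theta$ and $\Pi_{n_0}$ as sums of operators $S_bT_a$, and $(S_bT_aL)(t)=\sum_{s^a=t^b}L(s)$. So each of \eqref{E:one} and \eqref{E:two} takes the form
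\[\sum_j\ \sum_{s^{d_j}=\rho_j(t)}L(s)=0\qquad(t\in Y),\]
for finitely many positive integers $d_j$ and non-constant $\rho_j\in\QQ(t)$. Given such an equation, let $U$ be the set of tuples $(u_{j,i})$ such that, for some $t$ which is not a pole of any $\rho_j$,
\[\prod_{i=1}^{d_j}(X-u_{j,i})=X^{d_j}-\rho_j(t)\qquad\text{for all }j.\]
This is a curve defined over $\QQ$. A function $L\in W$ satisfies $U$ exactly when it solves the equation, since constant values of $t$ impose no condition.

Let $U_1$ and $U_2$ be the curves obtained from \eqref{E:one} and \eqref{E:two}. By Lemma \ref{L:dictionary}(2) and Proposition \ref{P:system}, the reduct $(\sM_0,\widehat U_1,\widehat U_2)$ defines $+$ and $\times$ if and only if the program halts on $n_0$.

Each $\widehat U_j$ is a curve, so passing to its Zariski closure adds finitely many points and does not change the reduct. Let $Z$ be the Cartesian product of these two closures and the two surfaces generating $\sM_0$. The factors are non-empty, so $Z$ generates the same reduct. Integer equations for $Z$ can be computed by elimination theory. By Fact \ref{F:Conway}, the halting problem reduces to our problem.

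In the other direction, the positive instances are recursively enumerable. Indeed, we can run through all pairs of formulas in the language of $Z$, and use the decidability of the complex field to test whether some choice of parameters makes them define $+$ and $\times$.
\end{proof}

\begin{remark}
The reducts used for Theorem \ref{T:C} are all standard, so Theorems \ref{T:B} and \ref{T:C} are separate obstructions to a classification. Two questions about the first remain open here. All the solutions used in Section 7 are built from valuations, and we do not know whether valuations account for every non-standard reduct. Also, the relations witnessing non-standardness are all surfaces. The arity of generators cannot be bounded, but we do not know whether their dimension can.
\end{remark}

\end{document}
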